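# The Kahn–Markovic criterion: a necessary and sufficient form and the optimal bending constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Markovic proved that a surface with half-lengths within $\epsilon$ of $R/2$ and twist-bends within $\epsilon/R$ of $1$ is nearly Fuchsian. We replace their hypothesis by a necessary and sufficient one: an explicit expression in the Fenchel–Nielsen coordinates is comparable to the quasiconformal distance from the model surface, uniformly in $R$ and the genus. The new condition admits errors $R$ times larger. We also show that the supremum of the admissible constants in Šarić's version of the theorem is $4\arctan\frac1{2\sinh(1/2)}=3.0589\ldots$

## 1. Results

### 1.1 What was known

Let $S$ be a closed oriented surface of genus at least $2$ with a pants decomposition $\mathcal P$. Complex Fenchel–Nielsen coordinates $z=(h_C,s_C)_{C\in\mathcal P}$, the half-lengths and twist-bends, determine a representation $\rho_z:\pi_1S\to PSL_2(\mathbb C)$. The *perfect point* $z_R$ has all $h_C=R/2$ and all $s_C=1$. Write $K(\rho,\rho')$ for the least dilatation of a quasiconformal map of the sphere conjugating $\rho$ to $\rho'$.

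Kahn and Markovic [KM, Theorems 1.3 and 2.2] proved that there are universal $\hat\epsilon,K_0$ such that, for $\epsilon<\hat\epsilon$ and large $R$, the conditions
$$|h_C-R/2|<\epsilon,\qquad |s_C-1|<\epsilon/R \tag{1}$$
imply that $\rho_z$ is quasi-Fuchsian with $K(\rho_{z_R},\rho_z)\le1+K_0\epsilon$. Šarić [S1] gave another proof under the stronger hypothesis
$$|h_C-R/2|<\epsilon/R,\qquad |s_C-1|<\epsilon/R. \tag{2}$$

The criterion has since been extended to other building blocks by Kahn and Wright [KW], and to covers of genus-two quasi-Fuchsian groups by Rao [Ra]. Šarić [S2] gave a sufficient condition for general bending cocycles. The form (1) is still the one in use; see [Lu, Theorem 4]. All these results are sufficient conditions. To my knowledge, neither a converse nor the optimal constant was known.

### 1.2 A necessary and sufficient condition

The three *seams* of a pair of pants are the common perpendiculars that cut it into two right-angled hexagons. We work in the universal cover. Seams are oriented, and $\bar\eta$ is the reverse of $\eta$. If $\eta$ joins cuffs $C,C'$ in a pair of pants with third cuff $C''$, put
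$$t_\eta=\tfrac12(h_C+h_{C'}-h_{C''}).$$

Twists are normalized as follows. For real $z$, follow $\eta$ to its terminal cuff $C$, turn left, travel the signed distance $s_C$, and turn right. One is then at the start of a seam $\eta^+$. Any normalization with this property may be used, and the opposite sign convention amounts to reversing the orientation of $S$. By continuity, the map $\eta\mapsto\eta^+$ does not depend on $z$.

A *staircase* is a sequence $(\eta_j)_{j\in\mathbb Z}$ with $\eta_{j+1}=\eta_j^+$. Write $t_j=t_{\eta_j}$, and write $s_j$ for the twist-bend of the terminal cuff of $\eta_j$. With $N=\lfloor R/2\rfloor$, define
$$E(z)=\max_{\text{staircases}}\ \max\Big\{|s_0-1|,\ \ |t_1-t_0|,\ \ \Big|\sum_{j=0}^{N-1}(s_j-1)-\Big(t_0+t_N-\frac R2\Big)\Big|\Big\}.$$
Every seam occurs as $\eta_0$ in this maximum.

**Theorem A.** There are universal constants $\epsilon_0,R_0,M>0$ such that the following holds for all $(S,\mathcal P)$ and all $R\ge R_0$.

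(a) If $E(z)<\epsilon_0$, then $\rho_z$ is quasi-Fuchsian and
$$M^{-1}E(z)\le\log K(\rho_{z_R},\rho_z)\le M\,E(z).$$

(b) Every quasi-Fuchsian $\rho$ with $\log K(\rho_{z_R},\rho)<\epsilon_0/M$ is conjugate to some $\rho_z$ with $E(z)<\epsilon_0$.

Condition (1) gives $E(z)\le 4\epsilon$, so Theorem A contains the theorems of [KM] and [S1]. The region it describes is much larger.

- For $z=(1+\zeta)z_R$ we have $E(z)=|\zeta|$. Thus half-lengths may change by order $\epsilon R$ and twist-bends by order $\epsilon$, including in the imaginary direction.
- For a pure bending, with $h_C=R/2$ and $s_C=1+i\theta_C$, the condition is that each angle and each *signed* sum of $N$ consecutive angles along a staircase be small.

### 1.3 The optimal constant

Put
$$\theta_*=2\arctan\frac1{2\sinh(1/2)},\qquad \epsilon_*=2\theta_*=3.0589\ldots$$

**Theorem B.**

(a) For every $0<\hat\epsilon<\epsilon_*$ there are $\delta,R_0>0$ such that, for all $(S,\mathcal P)$ and all $R\ge R_0$, the conditions
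$$|h_C-R/2|<\delta,\qquad |s_C-1|<\hat\epsilon/R$$
imply that $\rho_z$ is quasi-Fuchsian. If (2) holds with $\epsilon<\hat\epsilon$, then
$$K(\rho_{z_R},\rho_z)\le\frac{\hat\epsilon+\epsilon}{\hat\epsilon-\epsilon}.$$

(b) For every $\epsilon>\epsilon_*$ and every $(S,\mathcal P)$, there are arbitrarily large $R$ and points $z$ with all $h_C=R/2$ and all $|s_C-1|<\epsilon/R$ such that $\rho_z$ is not quasi-Fuchsian.

Thus $\epsilon_*$ is the supremum of the constants $\hat\epsilon$ for which the theorem holds under (2). The constants in Theorem A are not optimized.

### 1.4 General base points

Along a staircase choose numbers $x_j$ with $x_{j+1}=x_j+s_j$. The *heights* of $\eta_j$ and of $\bar\eta_j$ are, respectively,
$$u_j=x_j+t_j,\qquad v_j=x_j-t_j.$$
We say that both $\eta_j$ and $\bar\eta_j$ lie on the staircase. A *gap* is a difference of two heights on one staircase. It is a linear form in $z$ with real coefficients.

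Let $U=\{z:\operatorname{Re}t_\eta>2\text{ for all }\eta\}$. For $A\ge1$, call $z\in U$ *$A$-regular* if, along every staircase,
$$|\operatorname{Re}(u_{j+1}-u_j)|\le A,\qquad \operatorname{Re}(u_l-u_k)\ge\frac{l-k}{A}-A\quad(k\le l).$$
The reversed sequence $(\bar\eta_{-j})$ is a staircase whose $u$-heights are $-v_{-j}$. Hence these inequalities, and all similar conditions on differences of the $u_j$, also hold for the $v_j$.

For a real $A$-regular point $z^0$, define
$$\|w\|_{z^0}=\sup_{\text{gaps }\lambda}\frac{|\lambda(w)|}{1+|\lambda(z^0)|}.$$
Let $FN$ denote the complex Fenchel–Nielsen coordinate map on quasi-Fuchsian space.

**Theorem C.** For each $A\ge1$ there are $T,\epsilon_1,M_1>0$, depending only on $A$, with the following property. Let $z^0$ be real and $A$-regular, with all $t_\eta\ge T$.

(a) If $r=\|z-z^0\|_{z^0}<\epsilon_1$, then $z\in U$, $\rho_z$ is quasi-Fuchsian, $FN(\rho_z)=z$, and $K(\rho_{z^0},\rho_z)\le(\epsilon_1+r)/(\epsilon_1-r)$.

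(b) If $\log K(\rho_{z^0},\rho)<\epsilon_1$, then $z=FN(\rho)$ lies in $U$, $\rho$ is conjugate to $\rho_z$, and $\|z-z^0\|_{z^0}\le M_1\log K(\rho_{z^0},\rho)$.

The proofs do not use the Kahn–Markovic theorem. Comparing frames by matrix products and then passing from local to global follows the approach of [KW, Appendix]. Holomorphic motions are used as in [KM, S1]. Rao [Ra] also relates long cuffs with bounded twists to spiralling ideal triangulations, a picture that underlies §6. The critical angle $2\arcsin\tanh(L/2)$ for bends a distance $L$ apart appears in [BCY].

## 2. Preliminaries

We use the compactness of normalized $K$-quasiconformal maps and the following standard facts.

**(F1)** [CDP, Chapter 3] For each $Q\ge1$ there are $L,Q'$ such that a map $\mathbb R\to\mathbb H^3$ which is a $(Q,Q)$-quasi-isometric embedding on every interval of length $L$ is a $(Q',Q')$-quasi-isometric embedding. We combine this with the fact that a representation of $\pi_1S$ admitting an equivariant quasi-isometric embedding $\mathbb H^2\to\mathbb H^3$ is quasi-Fuchsian.

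**(F2)** [EKK] If $(\rho^\tau)_{|\tau|<1}$ is a holomorphic family of quasi-Fuchsian representations, then $K(\rho^0,\rho^\tau)\le(1+|\tau|)/(1-|\tau|)$.

**(F3)** [Ko, Ta] The real Fenchel–Nielsen coordinates extend to a holomorphic map $FN$ from quasi-Fuchsian space to $(\mathbb C^2)^{\mathcal P}$.

### Frames

Put
$$a(x)=\begin{pmatrix}e^{x/2}&0\\0&e^{-x/2}\end{pmatrix},\quad b(d)=\begin{pmatrix}\cosh\frac d2&\sinh\frac d2\\ \sinh\frac d2&\cosh\frac d2\end{pmatrix},\quad \iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Identify $PSL_2(\mathbb R)$ with the unit tangent bundle of $\mathbb H^2$, the identity being the upward vector at $o=i$. Right multiplication by $a(x)$ moves a vector forward, by $b(d)$ moves it sideways to the right, and by $\iota$ reverses it.

For $g\in PSL_2(\mathbb C)$ put $|g|=\operatorname{dist}(o,go)=2\log\|g\|$, with the operator norm. A family of matrices is *bounded* if $|g|$ is bounded on it. Note that $|a(w)|=|\operatorname{Re}w|$.

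Let $H_\eta$ be the hexagon to the left of $\eta$, and let $\eta',\eta''$ be its other two seams in counterclockwise order, oriented with $H_\eta$ on their left. Write $t,t',t''$ for the three corresponding parameters. The cuff sides of $H_\eta$ have lengths $t+t'$, $t'+t''$ and $t''+t$. The hexagon cosine rule gives, for the length $d_\eta$ of $\eta$,
$$\sinh\frac{d_\eta}2=\kappa_\eta e^{-t},\qquad \kappa_\eta^2=\frac{(1+e^{-2t'})(1+e^{-2t''})}{(1-e^{-2t-2t'})(1-e^{-2t-2t''})}.$$
With principal branches, $\kappa_\eta$, $d_\eta$ and $\chi_\eta=\cosh(d_\eta/2)$ are holomorphic on $U$. Both $\kappa_\eta$ and $\chi_\eta$ lie within $0.1$ of $1$, and they tend to $1$ as $\min\operatorname{Re}t\to\infty$.

For real $z$, let $F_\eta$ be the unit vector at the end of $\eta$ that points left along the terminal cuff $C$. Then
$$F_{\eta^+}=F_\eta\,a(s_C)\,b(d_{\eta^+}),\qquad F_{\bar\eta}=F_\eta\,b(-d_\eta)\,\iota,\qquad F_{\eta'}=F_\eta\,a(h_C)\,b(-d_{\eta'})\,\iota. \tag{3}$$
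These moves connect all seams. Normalize one $F_\eta$ to be the identity. Then (3) defines $F_\eta(z)\in PSL_2(\mathbb C)$ holomorphically on the convex set $U$: the definition is consistent at real points, hence everywhere by the identity theorem.

We have $F_{\gamma\eta}=\rho_z(\gamma)F_\eta$, where $\rho_z$ is the holomorphic continuation of the Fuchsian holonomy. This is the representation with complex Fenchel–Nielsen coordinates $z$. The identity theorem also gives the following.

**(F4)** We have $FN(\rho_z)=z$ on any connected open subset of $U$ that contains a real point and consists of quasi-Fuchsian parameters. Also, $\rho$ is conjugate to $\rho_{FN(\rho)}$ on the component of $FN^{-1}(U)$ containing the Fuchsian points.

Now put
$$G_\eta=F_\eta\,a(t_\eta),\qquad p_\eta=G_\eta o,\qquad D_z(\eta,\xi)=\operatorname{dist}(p_\eta,p_\xi)=|G_\eta^{-1}G_\xi|.$$
Since $\iota a(x)=a(-x)\iota$, equations (3) give
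$$G_\eta^{-1}G_{\eta'}=V_{\eta'}\iota,\qquad G_\eta^{-1}G_{\bar\eta}=a(-2t_\eta)V_\eta\iota,\qquad V_\eta=\begin{pmatrix}\chi_\eta&-\kappa_\eta\\-\kappa_\eta e^{-2t_\eta}&\chi_\eta\end{pmatrix}. \tag{4}$$
The matrices $V_\eta$ are universally bounded on $U$. As $\min\operatorname{Re}t\to\infty$,
$$G_\eta^{-1}G_{\eta'}\to\omega:=\begin{pmatrix}-1&-1\\1&0\end{pmatrix},\qquad \omega^3=1. \tag{5}$$

## 3. Estimates along a staircase

**Lemma 1.** Let $z^0$ be real and $A$-regular. Suppose that along every staircase $|(u_{j+1}-u_j)(w)|\le\varepsilon$, and that for each $k$ there is an $l$ with
$$|(v_l-u_k)(z^0)|\le A,\qquad |(v_l-u_k)(w)|\le\varepsilon.$$
Then $\|w\|_{z^0}\le3A^2\varepsilon$.

*Proof.* If $\lambda=u_m-u_k$ or $v_m-v_k$, then $|\lambda(w)|\le\varepsilon|m-k|\le\varepsilon A(|\lambda(z^0)|+A)$. If $\lambda=v_m-u_k$, write it as $(v_m-v_l)+(v_l-u_k)$. This gives $|\lambda(w)|\le\varepsilon A(|\lambda(z^0)|+2A)+\varepsilon$. ∎

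An index $l$ with $|(v_l-u_k)(z^0)|\le A$ always exists, and there are finitely many orbits of seams, so $\|w\|_{z^0}$ is finite. It is a norm because the gaps determine all $t_j$ and $s_j$.

For $y\in\mathbb C$ put $F(j,y)=F_{\eta_j}a(y-x_j)$. This is the frame at height $y$ on the terminal cuff of $\eta_j$. By (3),
$$G_{\eta_j}=F(j,u_j),\qquad G_{\bar\eta_j}=F(j-1,v_j)\,\iota,\qquad F(j,y)=F(j-1,y)\,W_j(y), \tag{6}$$
where
$$W_j(y)=a(x_j-y)\,b(d_{\eta_j})\,a(y-x_j)=\begin{pmatrix}\chi_j&\kappa_je^{v_j-y}\\ \kappa_je^{y-u_j}&\chi_j\end{pmatrix}.$$
We have $|\chi_j-1|\le|\kappa_j^2e^{-2t_j}|$ and $2|e^{-t_j}|\le|e^{v_j-y}|+|e^{y-u_j}|$. Therefore
$$\|W_j(y)-I\|\le2\big(|e^{v_j-y}|+|e^{y-u_j}|\big). \tag{7}$$
Put $P_{k,l}(y)=W_{k+1}(y)\cdots W_l(y)$. For $k\le m\le l$,
$$F(k,y)^{-1}F(l,y')=P_{k,m}(y)\,a(y'-y)\,P_{m,l}(y'). \tag{8}$$
In particular,
$$G_{\eta_j}^{-1}G_{\eta_{j+1}}=a(u_{j+1}-u_j)\,W_{j+1}(u_{j+1}), \tag{9}$$
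$$G_{\eta_k}^{-1}G_{\bar\eta_l}=P_{k,m}(u_k)\,a(v_l-u_k)\,P_{m,l-1}(v_l)\,\iota\qquad(k\le m<l). \tag{10}$$

**Lemma 2.** If $z$ is $A$-regular, $k\le l$, and $\operatorname{Re}v_l-L\le\operatorname{Re}y\le\operatorname{Re}u_k+L$, then $P_{k,l}(y)$ is bounded in terms of $A$ and $L$.

*Proof.* By (7) and regularity, for $k<j\le l$,
$$\|W_j(y)-I\|\le2e^{L+A}\big(e^{-(l-j)/A}+e^{-(j-k)/A}\big). \tag{11}$$
Sum the geometric series and use $\|\prod W_j\|\le\exp\sum\|W_j-I\|$. ∎

**Lemma 3.** Let $z$ be $A$-regular, and let $\eta,\xi$ lie on one staircase, with heights $y,y'$. If $|\operatorname{Re}(y-y')|\le L$, then $D_z(\eta,\xi)$ is bounded in terms of $A$ and $L$. If $z$ is real, then $D_z(\eta,\xi)\ge|y-y'|$.

*Proof.* Up to right factors $\iota$, the two frames are $F(k,y)$ and $F(l,y')$, with $y\in\{u_k,v_{k+1}\}$ and $y'\in\{u_l,v_{l+1}\}$. We may assume $k\le l$. Then $D_z(\eta,\xi)=|P_{k,l}(y)a(y'-y)|$.

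Since $\operatorname{Re}y\le\operatorname{Re}u_k+A$ and $\operatorname{Re}y'\ge\operatorname{Re}v_l-A$, Lemma 2 applies with $L+A$. This proves the first claim.

For real $z$, each $W_j(y)$ has positive entries, and its diagonal entries are at least $1$. So $P_{k,l}(y)a(y'-y)$ has an entry at least $e^{|y-y'|/2}$. ∎

## 4. Geometry of a real regular surface

**Lemma 4.** Let $z^0$ be real and $A$-regular, with all $t_\eta$ sufficiently large in terms of $A$. At $z^0$ the following hold.

(a) If $G_\eta^{-1}G_\xi$ lies in a certain universal neighbourhood of the identity, then $\eta=\xi$.

(b) The points $p_\eta$ are $D_0$-dense in $\mathbb H^2$, where $D_0=D_0(A)$.

(c) For each $L$ there is $L'=L'(A,L)$ such that any seams with $D_{z^0}(\eta,\xi)\le L$ are joined by a path of at most $L'$ steps. Each step joins either two seams with the same left hexagon, or two seams on one staircase whose heights differ by at most $L'$. No staircase is used for two steps, where staircases are identified under shifts and reversal.

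*Proof.* (a) The triangle $\Delta_\eta$ with vertices $p_\eta,p_{\eta'},p_{\eta''}$ is inscribed in $H_\eta$, with one vertex on each cuff side. By (5), $G_\eta^{-1}\Delta_\eta$ is close to the equilateral triangle $(o,\omega o,\omega^2o)$, whose side length is $\operatorname{arccosh}\frac32<1$.

If $G_\xi$ is close to $G_\eta$, the interiors of $\Delta_\xi$ and $\Delta_\eta$ meet, so $H_\xi=H_\eta$. Then $p_\xi$ is a vertex of $\Delta_\eta$ close to $p_\eta$, so $\xi=\eta$. By a volume count in $PSL_2(\mathbb R)$, it follows that the number of seams $\xi$ with $p_\xi$ in a given ball is bounded in terms of its radius.

(b) The complement of $\Delta_\eta$ in $H_\eta$ consists of three quadrilaterals, one at each seam. Call the union of the two closed quadrilaterals at a seam its *band*. The triangles and bands form a locally finite tiling of $\mathbb H^2$.

The band $B_j$ of $\eta_j$ is the quadrilateral with vertices $F(m,y)o$, for $m\in\{j-1,j\}$ and $y\in\{u_j,v_j\}$. Its two sides that do not lie on cuffs have length less than $1$. By convexity, each point of $B_j$ is within $1$ of some $F(j,y)o$ with $v_j\le y\le u_j$.

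By regularity there is $k\le j$ with $|u_k-y|\le A$. Then $G_{\eta_k}^{-1}F(j,y)=a(y-u_k)P_{k,j}(y)$ is bounded by Lemma 2. So each point of a band is within some $D_0(A)\ge1$ of a point $p_\xi$ with $\xi$ on the staircase of that band. Triangles have diameter less than $1$, so (b) follows.

(c) Let $\sigma=[p_\eta,p_\xi]$. Let $\mathcal V$ be the set of seams whose points lie within $D_0+A+1$ of $\sigma$. Its cardinality is bounded by (a). Join two elements of $\mathcal V$ by an edge if they have the same left hexagon or lie on one staircase.

Each tile meeting $\sigma$ determines a component of this graph. A triangle determines the component of its three seams. A band determines the component of the elements of $\mathcal V$ on its staircase, which exist by (b). If a triangle is within $A$ of $\sigma$, its three seams lie in $\mathcal V$, and every adjacent band meeting $\sigma$ determines their component.

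We claim that two distinct tiles containing a point $p\in\sigma$ determine the same component. If they lie in the same lifted pair of pants, then $p$ lies in a triangle, and each tile is that triangle or an adjacent band. The claim follows in this case.

Otherwise $p$ lies on a cuff, and it suffices to treat one tile containing $p$ on each side. Write $p=F(j,y)o\in B_j$, with $v_j\le y\le u_j$. On the other side of the cuff, $B_{j+1}$ covers the heights $[v_{j+1},u_{j+1}]$, and $y$ is within $A$ of this interval. The cuff sides of all bands are longer than $A$. Hence $p$ lies either in $B_{j+1}$, or in a band adjacent to a triangle that is adjacent to $B_{j+1}$ and within $A$ of $p$. In both cases that band determines the same component as $B_j$.

Since $\sigma$ is connected, $\eta$ and $\xi$ lie in one component. Take a shortest path between them. It uses no staircase twice, and Lemma 3 bounds its height differences. ∎

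**Lemma 5.** Given $A$ and $c,c'>0$, there is $L$ with the following property. Let $z^0$ be as in Lemma 4 and let $z\in U$. Suppose that
$$c\,D_{z^0}(\eta,\xi)-c'\le D_z(\eta,\xi)\le D_{z^0}(\eta,\xi)+c' \tag{12}$$
whenever $D_{z^0}(\eta,\xi)\le L$. Then $\rho_z$ is quasi-Fuchsian.

*Proof.* For each $p\in\mathbb H^2$ choose, equivariantly, a seam $\eta(p)$ with $p_{\eta(p)}(z^0)$ within $D_0$ of $p$. On geodesic segments of length $L-2D_0$, the equivariant map $p\mapsto p_{\eta(p)}(z)$ is a quasi-isometric embedding with constants depending only on $A,c,c'$. Apply (F1). ∎

## 5. Proofs of Theorems C and A

In this section, constants depend only on $A$, and $\|\cdot\|$ on coordinates means $\|\cdot\|_{z^0}$.

### Proof of Theorem C(a)

On the ball $\|z-z^0\|<1/4$, every gap satisfies
$$|\lambda(z)-\lambda(z^0)|\le\tfrac14\big(1+|\lambda(z^0)|\big).$$
Applying this to $2t_j=u_j-v_j$ and to $u_l-u_k$ shows that, if $T\ge3$, the ball lies in $U$ and consists of $2A$-regular points.

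Take $L$ from Lemma 5 with $c=c'=1$. Suppose $D_{z^0}(\eta,\xi)\le L$, and join $\eta$ to $\xi$ by Lemma 4(c). The gaps occurring in this path are bounded on the whole ball. By (4) and Lemma 3, $G_\eta^{-1}G_\xi$ is uniformly bounded on the ball.

This function has a holomorphic lift to $SL_2(\mathbb C)$. By the Schwarz lemma on complex lines through $z^0$, it differs from its value at $z^0$ by $O(\|z-z^0\|)$. Hence (12) holds when $\|z-z^0\|<\epsilon_1$, for a suitable $\epsilon_1$, and $\rho_z$ is quasi-Fuchsian.

The remaining assertions follow from (F4), and from (F2) applied to $\tau\mapsto z^0+\tau\epsilon_1(z-z^0)/r$. They remain valid if $\epsilon_1$ is decreased. ∎

### Proof of Theorem C(b)

Let $\mu$ be a $\rho_{z^0}$-invariant Beltrami coefficient on the sphere, with $\|\mu\|_\infty=1$. Let $\rho^\tau$ be the deformation of $\rho_{z^0}$ by $\tau\mu$. By the Ahlfors–Bers theorem and (F3), $z(\tau)=FN(\rho^\tau)$ is holomorphic for $|\tau|<1$.

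A $K$-quasiconformal deformation arises in this way with $\tau=(K-1)/(K+1)\le\frac12\log K$. So it suffices to show that, on a disc of uniform radius, $z(\tau)\in U$ and $\|z(\tau)-z^0\|=O(|\tau|)$.

**Step 1: coarse comparison of distances.** Let $\mathcal D$ be the component of $\{|\tau|<1/2:z(\tau)\in U\}$ containing $0$. For $\tau\in\mathcal D$, (F4) gives a $3$-quasiconformal map $f$ conjugating $\rho_{z^0}$ to $\rho_{z(\tau)}$. Put
$$f_\eta=G_\eta(z(\tau))^{-1}\circ f\circ G_\eta(z^0).$$

The translation along the terminal cuff of $\eta$ has holonomy $G_\eta a(2h_C)G_\eta^{-1}$, with $\operatorname{Re}h_C>0$. A conjugacy preserves attracting and repelling fixed points, so $f_\eta$ fixes $0$ and $\infty$. Since $f_{\eta'}$ also fixes $\infty$, (4) shows that $f_\eta$ sends the value of $-\kappa_{\eta'}/\chi_{\eta'}$ at $z^0$ to its value at $z(\tau)$. Both values are within $1/2$ of $-1$. Thus all $f_\eta$ lie in a universal compact set of homeomorphisms of the sphere.

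We have
$$(G_\eta^{-1}G_\xi)(z(\tau))=f_\eta\circ(G_\eta^{-1}G_\xi)(z^0)\circ f_\xi^{-1}.$$
A set of Möbius maps is bounded exactly when it is relatively compact in the homeomorphism group. Hence there is a universal increasing function $\Phi$ such that
$$D_{z(\tau)}\le\Phi(D_{z^0}),\qquad D_{z^0}\le\Phi(D_{z(\tau)}). \tag{13}$$

By (4), $D_z(\eta,\bar\eta)=2\operatorname{Re}t_\eta+O(1)$. So, given any $T_1\ge3$, taking $T$ large ensures that all $\operatorname{Re}t_\eta(z(\tau))\ge T_1$ on $\mathcal D$. Then $\mathcal D$ is open and closed in the disc $|\tau|<1/2$, so it is the whole disc. We choose $T_1$ in Step 3.

**Step 2: consecutive heights.** Let $\lambda=u_{j+1}-u_j$. The last factor in (9) is universally bounded, so $D_z(\eta_j,\eta_{j+1})=|\operatorname{Re}\lambda(z)|+O(1)$. By (13), $\operatorname{Re}\lambda(z(\tau))$ is uniformly bounded for $|\tau|<1/2$. The Borel–Carathéodory inequality gives
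$$|\lambda(z(\tau)-z^0)|=O(|\tau|)\qquad(|\tau|\le1/4).$$
Choose $\tau_1=\tau_1(A)\le1/4$ so that this error is at most $1/(2A)$ for $|\tau|<\tau_1$. On that disc $z(\tau)$ is $2A$-regular.

**Step 3: nearly equal opposite heights.** Let $\lambda=v_l-u_k$ satisfy $|\lambda(z^0)|\le A$. If $T>A$, regularity forces $l>k$.

Suppose $|\tau|<\tau_1$ and $|\operatorname{Re}\lambda(z(\tau))|\le T_1$, and evaluate all heights at $z(\tau)$. Let $m$ be the largest index in $[k,l-1]$ with $\operatorname{Re}v_m\le\operatorname{Re}u_k$. It exists because $k$ qualifies.

Lemma 2, with $L=0$, bounds $P_{k,m}(u_k)$. If $m=l-1$, then $P_{m,l-1}(v_l)=I$. Otherwise $\operatorname{Re}v_{m+1}>\operatorname{Re}u_k$, so
$$\operatorname{Re}u_m\ge\operatorname{Re}v_{m+1}+2T_1-2A\ge\operatorname{Re}v_l-2A.$$
Also $\operatorname{Re}v_{l-1}-2A\le\operatorname{Re}v_l$. So Lemma 2, with $L=2A$, bounds $P_{m,l-1}(v_l)$. Neither bound depends on $T_1$.

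By Lemma 3 at $z^0$ and (13), the left side of (10) is also bounded independently of $T_1$. Therefore
$$|\operatorname{Re}\lambda(z(\tau))|\le T_1\quad\Longrightarrow\quad|\operatorname{Re}\lambda(z(\tau))|\le M_2,$$
where $M_2$ depends only on $A$. Fix $T_1>\max(M_2,A,3)$. By continuity from $\tau=0$, the bound $M_2$ holds on the whole disc $|\tau|<\tau_1$. The Borel–Carathéodory inequality now gives $|\lambda(z(\tau)-z^0)|=O(|\tau|)$ for $|\tau|\le\tau_1/2$.

Steps 2 and 3, with Lemma 1, give $\|z(\tau)-z^0\|=O(|\tau|)$. ∎

### Proof of Theorem A

The point $z_R$ is $1$-regular, with all $t_\eta=R/4$. At $z_R$, the gaps $u_1-u_0$ and $v_1-v_0$ equal $1$, and $v_N-u_0=N-R/2\in(-1,0]$. Their values on $z-z_R$ are
$$(s_0-1)\pm(t_1-t_0)\qquad\text{and}\qquad\sum_{j=0}^{N-1}(s_j-1)-\Big(t_0+t_N-\frac R2\Big).$$
The definition of the norm and Lemma 1 therefore give
$$\tfrac12E(z)\le\|z-z_R\|\le6E(z).$$

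Take $\epsilon_0=\epsilon_1/12$. The upper bound in (a) follows from Theorem C(a). The lower bound follows from Theorem C(b) and $FN(\rho_z)=z$ when $\log K<\epsilon_1$, and it is trivial otherwise. Part (b) follows from Theorem C(b) once $M\ge\max(1,2M_1)$. ∎

## 6. The optimal constant

We prove a statement stronger than Theorem B(a).

**Proposition 6.** For each $0<\theta<\theta_*$ there is $\delta_1>0$ such that $\rho_z$ is quasi-Fuchsian whenever the following hold along every staircase:

(i) $\operatorname{Re}t_j\ge1/\delta_1$ and $|u_{j+1}-u_j-1|\le\delta_1$ for all $j$;

(ii) for each $k$ there is an $l$ with $|\operatorname{Re}(v_l-u_k)|\le3$ and $|\operatorname{Im}(v_l-u_k)|\le\theta$.

We will show that, as $\delta_1\to0$, the bending concentrates on one geodesic for each staircase.

### 6.1 Limits of the moves

Put $q=1/(e-1)$ and
$$\nu=\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad \alpha=a(1)\begin{pmatrix}1&0\\1&1\end{pmatrix}=\nu\,a(1)\,\nu^{-1},\qquad J(w)=\nu\,a(w)\,\iota\,\nu^{-1}.$$

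**Lemma 7.** Consider a sequence of parameters, on arbitrary surfaces, satisfying (i) with $\delta_1\to0$. For any choices of seams,
$$G_\eta^{-1}G_{\eta'}\to\omega,\qquad G_\eta^{-1}G_{\eta^+}\to\alpha.$$
For any choices of staircases and indices with $v_l-u_k\to w\in\mathbb C$,
$$G_{\eta_k}^{-1}G_{\bar\eta_l}\to J(w).$$

*Proof.* The first two limits follow from (5) and (9).

For the third, $l-k\to\infty$, because $\operatorname{Re}(v_l-v_k)=\operatorname{Re}(v_l-u_k)+2\operatorname{Re}t_k\to\infty$. Use (10) with $m=\lfloor(k+l)/2\rfloor$. For fixed $r\ge1$,
$$W_{k+r}(u_k)\to\begin{pmatrix}1&0\\e^{-r}&1\end{pmatrix},\qquad W_{l-r}(v_l)\to\begin{pmatrix}1&e^{-r}\\0&1\end{pmatrix}.$$
The parameters are eventually $2$-regular. By (11) and the choice of $m$, each such factor occurring in (10) differs from $I$ by $O(e^{-r/2})$, uniformly along the sequence. Since $\sum_{r\ge1}e^{-r}=q$, dominated convergence gives
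$$P_{k,m}(u_k)\to\nu,\qquad P_{m,l-1}(v_l)\to\begin{pmatrix}1&q\\0&1\end{pmatrix}=\iota\nu^{-1}\iota^{-1}.$$
Substituting in (10) gives $J(w)$. ∎

### 6.2 The limiting geometry

Let $\Lambda$ be the axis of $\alpha$. Its endpoints are $0$ and $e-1$. For real $w$, $J(w)$ is a half-turn of $\mathbb H^2$ about a point of $\Lambda$. In general, $J(w)$ is $J(\operatorname{Re}w)$ followed by the rotation about $\Lambda$ through the angle $\operatorname{Im}w$.

The geodesic $\omega\Lambda$ has endpoints $\infty$ and $-e/(e-1)$, and $\omega^2\Lambda$ has endpoints $-1$ and $-1/e$. The three geodesics are at mutual distance $L_*$, where
$$\cosh L_*=1+\frac{2e}{(e-1)^2}=\frac{\cosh1}{\cosh1-1}.$$
Equivalently, $\sinh(L_*/2)=1/(2\sinh\frac12)$. Hence
$$\cosh(L_*/2)\cos(\theta_*/2)=1. \tag{14}$$

These geodesics and their common perpendiculars bound an $\omega$-invariant right-angled hexagon $Q$. By the cosine rule, its sides have lengths alternately $L_*$ and $1$. The half-turn $\beta=\alpha\omega^{-1}=a(1)\iota$ exchanges $\Lambda$ and $\omega\Lambda$, so its centre is the midpoint of their common perpendicular.

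It follows that the translates of $Q$ under $\Gamma_0=\langle\omega,\alpha\rangle=\langle\omega,\beta\rangle$ are glued along the perpendiculars in the pattern of a trivalent tree. They tile a closed convex region $\Omega$ whose boundary geodesics are the translates of $\Lambda$. We need three properties of $\Omega$.

1. We have $o\in\Omega$, since $0$ and $\infty$ are ideal points of $\Omega$.
2. The stabilizer of $\Lambda$ in $\Gamma_0$ is $\langle\alpha\rangle$. Indeed, its elements preserve $\Omega$ and the tiling, so they translate along $\Lambda$ by integers.
3. Distinct boundary geodesics are at least $L_*$ apart. A path from $\Lambda$ to another boundary geodesic must meet a side, disjoint from $\Lambda$, of a hexagon adjacent to $\Lambda$. Such a side is at distance $L_*$ from $\Lambda$ or is the opposite side. By the pentagon formula, the opposite side is at distance $\operatorname{arccosh}(\sinh1\sinh L_*)$. This exceeds $L_*$, because $\sinh1\tanh L_*>1.09$.

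**Lemma 8.** For $0<\theta<\theta_*$ there is $c\in(0,1]$ with the following property. Suppose a broken geodesic in $\mathbb H^3$ has length $\ell$, has exterior angles at most $\theta$, and has all segments except possibly the first and last of length at least $L_*$. Then its endpoints are at least $c\ell-4L_*$ apart.

*Proof.* Discard the end segments if they are shorter than $L_*$. This accounts for the term $4L_*$, so we may assume that all segments have length at least $L_*$ and prove the bound $c\ell$. By (14), there is $e_0>0$ with $\cosh e_0=\cosh(L_*/2)\cos(\theta/2)$.

At a vertex with exterior angle $\theta'\le\theta$, take the two planes orthogonal to the adjacent segments at distance $L_*/2$ from the vertex. They are mirror images in the plane bisecting the interior angle. By the formula for a quadrilateral with three right angles, each is at distance $\operatorname{arccosh}(\cosh(L_*/2)\cos(\theta'/2))\ge e_0$ from the mirror. So the half-spaces they bound away from the vertex are at least $2e_0$ apart.

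The two planes on a single segment are both orthogonal to it. Thus all these planes bound nested half-spaces and separate the endpoints. If there are $n$ vertices, the distance between the endpoints is at least $(\ell-nL_*)+2ne_0$. Take $c=\min(1,2e_0/L_*)$. ∎

### 6.3 Proof of Proposition 6

Take $c$ from Lemma 8, and take $L$ from Lemma 5 with $A=2$ and $c'=4L_*+1$. Suppose there are counterexamples $z_n$ with $\delta_1\to0$. For large $n$, the real point $z_n^0=\operatorname{Re}z_n$ satisfies the hypotheses of Lemma 4 with $A=2$. So there are seams $\eta,\xi$, depending on $n$, that have $D_{z_n^0}(\eta,\xi)\le L$ and violate (12).

Join them by Lemma 4(c). Call a move $\eta_k\mapsto\bar\eta_l$ as in (ii) a *crossing*. Each staircase step of the path has bounded real height difference. By (i) and (ii), it therefore decomposes into at most one crossing, followed by boundedly many successor moves $\eta\mapsto\eta^+$ or their inverses. Distinct crossings lie on distinct staircases.

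Pass to a subsequence on which the sequence of move types is constant and the gaps of the crossings converge to $w_1,\dots,w_m$. Then $|\operatorname{Im}w_r|\le\theta$. By Lemma 7 there are $g_0,\dots,g_m\in\Gamma_0$ such that, with
$$Y_r=g_0J(w_1)g_1\cdots J(w_r)g_r,\qquad Y_r^0=g_0J(\operatorname{Re}w_1)g_1\cdots J(\operatorname{Re}w_r)g_r,$$
we have
$$(G_\eta^{-1}G_\xi)(z_n)\to Y_m,\qquad (G_\eta^{-1}G_\xi)(z_n^0)\to Y_m^0.$$

We claim that $g_r\Lambda\ne\Lambda$ for $0<r<m$. Otherwise $g_r=\alpha^k$ for some integer $k$. Take the $k$-th successor of the seam where crossing $r$ ends, and the seam where crossing $r+1$ begins. Their relative frame at $z_n^0$ tends to $\alpha^{-k}g_r=I$. By Lemma 4(a), they coincide for large $n$. The two crossings then lie on one staircase, a contradiction.

Put $\Omega_r=Y_r^0\Omega$ and $\Lambda_r=Y_{r-1}^0\Lambda$. The regions $\Omega_{r-1}$ and $\Omega_r$ lie on opposite sides of their common boundary geodesic $\Lambda_r$. By the claim, $\Lambda_r$ and $\Lambda_{r+1}$ are distinct boundary geodesics of $\Omega_r$. Hence the segment from $o\in\Omega_0$ to $Y_m^0o\in\Omega_m$ crosses $\Lambda_1,\dots,\Lambda_m$ in order, and its pieces between these geodesics have length at least $L_*$.

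Apply $Y_r(Y_r^0)^{-1}$ to the piece in $\Omega_r$. Consecutive isometries differ by precomposition with the rotation about $\Lambda_r$ through $\operatorname{Im}w_r$. We obtain a broken geodesic from $o$ to $Y_mo$, of length $|Y_m^0|$, with exterior angles at most $\theta$. Lemma 8 gives
$$c\,|Y_m^0|-4L_*\le|Y_m|\le|Y_m^0|.$$
So (12) holds for $\eta,\xi$ when $n$ is large. This is a contradiction. ∎

### 6.4 Proof of Theorem B(a)

Choose $\theta$ with $\hat\epsilon/2<\theta<\theta_*$, and take $\delta_1$ from Proposition 6. Choose $\delta>0$ with $3\delta<\min(\delta_1/2,\ \theta-\hat\epsilon/2)$. The hypotheses give
$$|t_j-R/4|<\tfrac32\delta,\qquad |u_{j+1}-u_j-1|<3\delta+\hat\epsilon/R,$$
$$\big|(v_{k+N}-u_k)-(N-R/2)\big|<\hat\epsilon/2+3\delta<\theta<2.$$
For large $R$, conditions (i) and (ii) hold with $l=k+N$. So $\rho_z$ is quasi-Fuchsian.

If (2) holds and $R\ge\hat\epsilon/\delta$, the disc $z_R+\tau(\hat\epsilon/\epsilon)(z-z_R)$, $|\tau|<1$, lies in the region just treated. The dilatation bound follows from (F2). ∎

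### 6.5 Proof of Theorem B(b)

Since $1+eq^2=\cosh^2(L_*/2)$, direct multiplication gives
$$\pm\operatorname{tr}\big(J(w)\beta\big)=e^{(1-w)/2}+(1+eq^2)e^{(w-1)/2}=2\cosh\frac{L_*}2\,\cosh\frac{w-w_0}2, \tag{15}$$
where $w_0=1-2\log\cosh(L_*/2)$.

For a large integer $n$ and $\zeta\in\mathbb C$, set
$$R=2(n-w_0),\qquad h_C=R/2,\qquad s_C=1+\zeta/n\quad\text{for all }C.$$
Then $v_n-u_0=w_0+\zeta$ on every staircase.

Let $\phi$ be the permutation of the seams that first sends $\eta=\eta_0$ to $\bar\eta_n$, then applies the successor move, and then applies the inverse of $\xi\mapsto\xi'$. All cuffs have the same coordinates, so $Z_n(\zeta)=G_\eta^{-1}G_{\phi(\eta)}$ does not depend on $\eta$. By Lemma 7,
$$Z_n(\zeta)\to J(w_0+\zeta)\,\alpha\omega^{-1}=J(w_0+\zeta)\,\beta$$
locally uniformly in $\zeta$. By (15),
$$\operatorname{tr}^2Z_n(\zeta)\to4\cosh^2(L_*/2)\cosh^2(\zeta/2).$$
This limit is nonconstant, and by (14) it equals $4$ at $\zeta=i\theta_*$. Hurwitz's theorem gives $\zeta_n\to i\theta_*$ with $\operatorname{tr}^2Z_n(\zeta_n)=4$.

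The permutation $\phi$ commutes with $\pi_1S$, which has finitely many orbits of seams. So $\phi^k(\eta)=\gamma\eta$ for some $k\ge1$ and $\gamma\in\pi_1S$, and
$$\rho_z(\gamma)=G_\eta\,Z_n(\zeta)^k\,G_\eta^{-1}.$$
For large $n$, $Z_n(0)$ is hyperbolic, so $\gamma\ne1$. At $\zeta=\zeta_n$, the element $\rho_z(\gamma)$ is parabolic or trivial, so $\rho_z$ is not quasi-Fuchsian. Finally,
$$R\,|s_C-1|=\frac{2(n-w_0)}{n}\,|\zeta_n|\longrightarrow2\theta_*=\epsilon_*<\epsilon.\qquad∎$$
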